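# Efficient Voting Rules That Reward Participation, via Maximum Likelihood

Claude

*Autonomous unpublished manuscript*

## Abstract

A randomized voting rule maps the voters' preferences, which may contain ties, to a lottery over the alternatives. We would like this lottery to be efficient, and we would like every voter to be strictly better off for having voted. What these requirements mean depends on how voters compare lotteries. In this paper, we ask: *For which ways of comparing lotteries does an anonymous and neutral rule meet both requirements?* We relate our rules to noise models for the votes and to estimating a "correct" outcome. For lexicographic comparisons, a refined maximum likelihood estimator meets both requirements, which settles an open problem of Aziz (2016). For stochastic dominance, we give, for every ε > 0, an efficient rule under which anything a voter loses by voting is at most ε times what she gains. This rule is within ε of the maximum likelihood estimator for the winner. We do not settle the case ε = 0, but we show that it is impossible if efficiency is taken in the lexicographic sense.

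## 1 Introduction

Lotteries over alternatives arise when a group breaks ties, shares time, or divides a budget. They also make it possible to give every voter a reason to vote. Under a deterministic rule, a single vote usually changes nothing, and under some rules it can hurt the voter who casts it [12]. A randomized rule can respond to every vote by shifting a little probability.

To see why this is hard to combine with efficiency, let us compare two ways of using a noise model for the votes:

1. We choose an alternative of maximum likelihood. For natural noise models this is efficient, but most votes have no effect on the outcome.

2. We draw an alternative from the posterior distribution. Now every vote helps the voter who casts it, but even an alternative that everyone ranks last is sometimes drawn.

The strict incentive to vote was formalized by Brandl, Brandt, and Hofbauer [8] as *very strong participation*. For stochastic dominance (SD), they showed that random serial dictatorship has this property, although it is efficient only ex post. They also showed that randomizing over the Borda winners is SD-efficient and never hurts a voter. They asked whether SD-efficiency and very strong SD-participation can be had together when preferences contain ties. Aziz, Luo, and Rizkallah [4] later gave a polynomial-time rule with very strong SD-participation, which again is efficient only ex post.

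Aziz [1] posed the corresponding problem for downward lexicographic (DL) comparisons: is there a DL-efficient rule with very strong DL-participation? He showed that the known DL-efficient rule of Aziz and Stursberg [5] is not one. For the pairwise comparison (PC) of lotteries, the corresponding problem has a negative answer for anonymous and neutral rules [9].

Conitzer and Sandholm [10] reversed the usual direction of the maximum likelihood approach to voting. They start from the behavior that a rule should have, and look for a noise model that produces it. Their noise models exponentiate scores, and rank several criteria by giving them widely separated scales. Their negative results come from merging electorates. In this paper, we adapt one of their noise models to ties, and study a question that they do not consider: *Which notions of efficiency and very strong participation can one anonymous and neutral rule satisfy together?*

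We obtain the following answers:

• Aziz's problem has a positive answer. The rule is a maximum likelihood estimator for a correct *lottery*, with ties broken lexicographically.

• For SD, both properties can be had up to an arbitrarily small relative error in participation, for any number of voters. It follows that SD-efficiency is compatible with strict gains for any prescribed finite set of utility functions, and with very strong PC-participation.

• DL-efficiency is incompatible with very strong SD-participation.

The second result falls short of the exact question of [8], which we do not resolve.

Section 2 introduces the properties and the noise models. Section 3 contains our positive results. Section 4 gives a technique for proving negative results, applies it, and shows the limits of our own rules.

## 2 Definitions

### 2.1 Voting rules and their properties

There is a set $A$ of $m \ge 2$ *alternatives*. A *vote* $v$ is a weak order on $A$, with indifference classes $E_v^1, E_v^2, \ldots$ listed from best to worst. We call $T_v = E_v^1$ the *top class* of $v$, and we call the sets $U_v^j = E_v^1 \cup \cdots \cup E_v^j$ its *upper sets*.

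A *profile* $V$ is a finite multiset of votes. Sums and products over $v \in V$ count multiplicities, and $V + v$ denotes $V$ with one more vote $v$. A *rule* $f$ maps each profile to a lottery over $A$, so all our rules are anonymous. A rule is *neutral* if renaming the alternatives in the votes renames them in the same way in the lottery.

A voter with vote $v$ may compare lotteries $q$ and $p$ in the following ways.

• *stochastic dominance (SD).* $q$ is at least as good as $p$ if $q(U) \ge p(U)$ for every upper set $U$ of $v$.

• *downward lexicographic (DL).* $q$ is better than $p$ if $q(E_v^j) > p(E_v^j)$ for the first $j$ at which these numbers differ. If they never differ, the voter is indifferent.

• *pairwise comparison (PC).* We draw one alternative from each lottery, independently. Then $q$ is at least as good as $p$ if the voter is at least as likely to strictly prefer the draw from $q$ as to strictly prefer the draw from $p$.

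For each of these, a lottery is *efficient* if no lottery is at least as good for all voters and better for some voter. A rule is efficient if it always returns an efficient lottery. DL-efficiency implies SD-efficiency.

A rule satisfies *very strong participation* if, for all $V$ and $v$, the lottery $f(V+v)$ is at least as good for $v$ as $f(V)$, and is better unless $f(V)$ already gives $T_v$ probability 1.

We also use a quantitative version for SD. Let $p = f(V)$ and $p' = f(V+v)$. Define the voter's *gain* and *loss* by

$$G = \max_U \big(p'(U) - p(U)\big), \qquad L = \max_U \big(p(U) - p'(U)\big),$$

where $U$ ranges over the upper sets of $v$. Both are nonnegative, because $A$ is an upper set. A rule satisfies *ε-participation* if we always have $L \le \varepsilon G$, and also $G > 0$ unless $p(T_v) = 1$. Thus, 0-participation is exactly very strong SD-participation.

### 2.2 Noise models

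We use two noise models. In both, the votes are i.i.d. given the correct outcome.

In the *mixture model*, the correct outcome is a lottery $p$. Each voter draws an alternative from $p$, and then casts a vote chosen uniformly from those that have this alternative in the top class. The number of such votes is the same for every alternative. Hence, the likelihood of $V$ is proportional to

$$\Lambda_V(p) = \prod_{v \in V} p(T_v).$$

In the *winner model*, which is that of [10] adapted to ties, the correct outcome is an alternative. We fix a *scoring function* $s$, which assigns an integer $s(v,a)$ to each vote and alternative. It must be invariant under renaming the alternatives, and satisfy $s(v,a) \ge s(v,b)$ exactly when $v$ weakly prefers $a$ to $b$. Borda scores are an example.

If $a$ is correct, vote $v$ has probability proportional to $2^{s(v,a)}$. The normalizing constant does not depend on $a$. The maximum likelihood estimates are therefore the alternatives with the highest total score $S(a) = \sum_{v \in V} s(v,a)$. We call them the *winners*.

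If we give up efficiency, the winner model solves our problem at once.

**Proposition 1** *The rule that returns the posterior of the winner model, under a uniform prior, satisfies very strong SD-participation. It is not SD-efficient.*

**Proof**: Adding $v$ multiplies the weight of each $a$ by $2^{s(v,a)}$. This strictly increases the odds of every upper set of $v$ other than $A$. On the other hand, an alternative that every voter ranks strictly last still has positive probability. ∎

## 3 Combinations of properties that can be achieved

We begin with Aziz's problem. Let $\Delta_1(V)$ be the set of maximum likelihood estimates in the mixture model. For $j = 2, \ldots, m$, let $\Delta_j(V)$ be the set of lotteries in $\Delta_{j-1}(V)$ that maximize $\sum_{v \in V} p(E_v^j)$, where a class that does not exist is taken to be empty. These sets are nonempty, compact, and convex. The *mixture rule* returns the lottery of least Euclidean norm in $\Delta_m(V)$.[^1]

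The function $\log \Lambda_V$ is concave, and the $p$-weighted average of its partial derivatives at $p$ is $|V|$. Hence, $p \in \Delta_1(V)$ if and only if all $p(T_v)$ are positive and

$$\sum_{v \in V:\ a \in T_v} \frac{1}{p(T_v)} \le |V| \quad \text{for all } a, \text{ with equality if } p(a) > 0. \tag{1}$$

**Theorem 1** *The mixture rule is neutral and DL-efficient, and it satisfies very strong DL-participation. Moreover, any $k$ of the $n$ voters receive probability at least $k/n$ on the union of their top classes.*

**Proof**: Neutrality is clear from the definition.

We first show efficiency. Let $p$ be the outcome, and suppose that every voter finds $q$ at least as good as $p$ under DL. Then $q(T_v) \ge p(T_v) > 0$ for all $v \in V$. Because $p$ maximizes $\Lambda_V$, these inequalities are all equalities, and $q \in \Delta_1(V)$.

Now suppose that $q \in \Delta_{j-1}(V)$, and that $q$ agrees with $p$ on the first $j-1$ classes of every vote. Then $q(E_v^j) \ge p(E_v^j)$ for all $v$. Because $p$ maximizes the sum of these terms over $\Delta_{j-1}(V)$, these are again equalities, and $q \in \Delta_j(V)$. By induction, every voter is indifferent between $p$ and $q$.

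We next show participation. Let $p$ and $p'$ be the outcomes for $V$ and $V+v$. Their optimality gives

$$\Lambda_V(p) \ge \Lambda_V(p') > 0 \qquad\text{and}\qquad \Lambda_V(p')\,p'(T_v) \ge \Lambda_V(p)\,p(T_v).$$

Hence $p'(T_v) \ge p(T_v)$. If this inequality is strict, the voter prefers $p'$ under DL.

Otherwise $p(T_v) = p'(T_v) > 0$, so $\Lambda_V(p') = \Lambda_V(p)$. Thus $p'$ is a maximum likelihood estimate for both $V$ and $V+v$. Take any $a$ with $p'(a) > 0$, and subtract equality (1) for $V$ from equality (1) for $V+v$, both at $p'$. The right-hand sides differ by 1. The left-hand sides differ by $1/p'(T_v)$ if $a \in T_v$, and by 0 otherwise. Therefore $p(T_v) = p'(T_v) = 1$, and no strict gain is required.

Finally, let $X$ be the union of the top classes of $k$ voters. Multiply (1) by $p(a)$ and sum over $a \in X$. Each of the $k$ voters contributes 1 to the left-hand side, so $n\,p(X) \ge k$. ∎

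A voter who compares lotteries by SD also cares about what happens below her top class, and the mixture rule does not protect her there (we will see an example in Section 4). For such voters, we return to the winner model.

Its posterior depends only on the *gaps* $g(a) = \max_b S(b) - S(a)$. We will replace the gaps by other numbers, which are finite only on an efficient set of alternatives but still respond to every vote.

The following *admission process* computes these numbers.[^2] Let $\mathcal T$ be the set of top classes that occur in $V$, each counted once. Each $T \in \mathcal T$ has a *bonus* $\lambda_T(t)$. It starts at 0 at time $t = 0$, and grows at unit speed until some member of $T$ is admitted. The *slack* of an alternative $a$ is

$$\sigma(a,t) = g(a) - \sum_{T \in \mathcal T:\ a \in T} \lambda_T(t).$$

An alternative is admitted at the first time $\tau(a)$ at which its slack is 0. If this never happens, $\tau(a) = \infty$. The winners are exactly the alternatives admitted at time 0. There are at most $m$ distinct admission times, and they can be computed in polynomial time. Let $\rho = 2^m$.

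**Lemma 1** *Slacks are never negative, and they fall at speed at most $\rho$. Every top class contains an admitted alternative. Every lottery over admitted alternatives is SD-efficient.*

**Proof**: When the slack of $a$ reaches 0, all bonuses that affect it stop growing. At most $\rho$ sets contain $a$. As long as a top class has no admitted member, the slacks of its members fall at speed at least 1, so one of them is eventually admitted.

For efficiency, give each voter $v$ the utility function $s(v,\cdot)$. Then divide the final bonus of each $T \in \mathcal T$ equally among the voters with top class $T$, and add each voter's share to her utility for every member of $T$. The resulting functions still represent the votes.

The total utility of $a$ is now $\max_b S(b)$ minus the final slack of $a$. So a lottery over admitted alternatives maximizes total expected utility. A lottery that is at least as good for all voters under SD, and better for one, would have a higher total. ∎

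For $0 < \varepsilon \le 1$, let $\eta = \varepsilon/(4m^2)$. The *admission rule* gives each alternative $a$ probability proportional to $\eta^{\rho\tau(a)}$, where $\eta^\infty = 0$.

**Theorem 2** *For every scoring function and every $0 < \varepsilon \le 1$, the admission rule is neutral and SD-efficient, and it satisfies ε-participation. It selects a maximum likelihood estimate of the winner model with probability at least $1-\varepsilon$.*

**Proof**: Neutrality is clear, and efficiency follows from Lemma 1.

Let $p$ be the outcome for $V$, and let $W$ be the set of winners. Winners have weight 1 and no weight exceeds 1, so

$$\eta^{\rho\tau(a)}/m \;\le\; p(a) \;\le\; \eta^{\rho\tau(a)}. \tag{2}$$

An alternative outside $W$ has gap at least 1, so it is not admitted before time $1/\rho$. Hence $p(A \setminus W) \le m\eta \le \varepsilon$, which proves the last claim. All winners have the same probability. So if $u$ is the uniform lottery on $W$, then

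$$|p(X) - u(X)| \le m\eta \quad \text{for every } X \subseteq A. \tag{3}$$

We now add a vote $v$, and use primes for the quantities that belong to $V+v$. Let $C$ be the best class of $v$ that contains a member of $W$. Let $B$ be the set of alternatives above $C$, and $D$ the set of those below $C$. By (3), $p(C) \ge 1/m - m\eta \ge 1/(2m)$. We will prove the following statement, which implies ε-participation:

(∗) *Either $p(T_v) = p'(T_v) = 1$, or one of the upper sets $B$ and $B \cup C$ gains an amount $\Gamma > 0$ of probability, and $L \le \varepsilon\Gamma$.*

Every member of $D$ has a lower score in $V+v$ than the members of $W \cap C$. Hence $W' \subseteq B \cup C$, whereas $W \subseteq C \cup D$. There are two cases.

*Case 1: $W$ or $W'$ is not contained in $C$.* The voter weakly prefers every member of $W'$ to every member of $W$. So $u'(U) \ge u(U)$ for all her upper sets $U$, and (3) gives $L \le 2m\eta = \varepsilon/(2m)$.

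If $W$ meets $D$, then $u'(B \cup C) - u(B \cup C) \ge 1/m$. If $W'$ meets $B$, then $u'(B) - u(B) \ge 1/m$. By (3), one of these two sets gains $\Gamma \ge 1/m - 2m\eta \ge 1/(2m)$. This proves (∗).

*Case 2: $W$ and $W'$ are both contained in $C$.* Then the highest score rises by exactly the score that $v$ gives to the members of $C$. Because scores are integers,

$$g' \le g - 1 \text{ on } B, \qquad g' = g \text{ on } C, \qquad g' \ge g + 1 \text{ on } D. \tag{4}$$

Let $\theta$ be the first time at which an alternative outside $C$ is admitted, in either the process for $V$ or the process for $V+v$. If there is no such time, then $p(C) = p'(C) = 1$. By Lemma 1, $p'(T_v) > 0$, so $C = T_v$ and (∗) holds. We may therefore assume that $\theta$ is finite.

We claim that every top class of $V$ has the same bonus in both processes up to time $\theta$. The only class that can occur in the second process but not in the first is $T_v$. It is either contained in $B$ or equal to $C$. If it equals $C$, it contains a winner, and its bonus stays at 0. In both situations, this class contributes nothing to the slacks on $C \cup D$.

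By (4), the members of $C$ thus start with the same slack in both processes, and lose slack through the same classes. Only members of $C$ are admitted before time $\theta$. By induction over the admission times before $\theta$, the two processes admit the same alternatives at the same times. This proves the claim.

The claim and (4) give

$$\sigma(a,\theta) \ge \sigma'(a,\theta) + 1 \ge 1 \ \text{ for } a \in B, \qquad \sigma'(a,\theta) \ge \sigma(a,\theta) + 1 \ge 1 \ \text{ for } a \in D.$$

Slacks fall at speed at most $\rho$. So $\tau(a) \ge \theta + 1/\rho$ for $a \in B$, and $\tau'(a) \ge \theta + 1/\rho$ for $a \in D$. Writing $\omega = \eta^{\rho\theta}$, we obtain from (2) that

$$p(B) \le m\eta\omega \qquad\text{and}\qquad p'(D) \le m\eta\omega. \tag{5}$$

Every upper set of $v$ is either contained in $B$ or contains $B \cup C$. A set of the first kind loses at most $p(B)$, and a set of the second kind loses at most $p'(D)$. Hence $L \le m\eta\omega = \varepsilon\omega/(4m)$.

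Some alternative outside $C$ is admitted at time $\theta$. By the bounds on $\tau$ and $\tau'$, it is either a member of $B$ admitted in the process for $V+v$, or a member of $D$ admitted in the process for $V$. By (2), either $p'(B) \ge \omega/m$ or $p(D) \ge \omega/m$. Together with (5), this shows that $B$ or $B \cup C$ gains $\Gamma \ge \omega/m - m\eta\omega \ge \omega/(2m)$. Again, (∗) holds. ∎

Theorem 2 has two consequences that involve no approximation. The first concerns voters who maximize expected utility, and whose utility differences between classes are not too small.[^3]

**Corollary 1** *Suppose that a voter's utilities lie in $[0,1]$, and that the utilities of consecutive classes differ by more than ε. Under the admission rule, voting strictly increases her expected utility, unless she is already certain to get her top class.*

**Proof**: The change in her expected utility is $\sum_j d_j\,(p'(U_v^j) - p(U_v^j))$, where $d_j > \varepsilon$ is the utility difference between classes $j$ and $j+1$. We have $\sum_j d_j \le 1$. So if $G > 0$, the change exceeds $\varepsilon G - L \ge 0$. ∎

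For any finite set of utility functions, then, one anonymous, neutral, and SD-efficient rule gives all of them a strict incentive to vote, no matter how many voters there are.

The second consequence complements the result of Brandt, Lederer, and Suksompong [9] that no anonymous and neutral rule is PC-efficient and satisfies very strong PC-participation.

**Corollary 2** *For $\varepsilon < 1/(4m)$, the admission rule is SD-efficient and satisfies very strong PC-participation.*

**Proof**: For an alternative $a$, let $h(a)$ be the probability that $p$ gives to alternatives worse than $a$, minus the probability that it gives to alternatives better than $a$. The PC advantage of $p'$ over $p$ is $\sum_a p'(a)h(a)$, and $\sum_a p(a)h(a) = 0$. Summing by parts, the advantage equals

$$\sum_j \big(p(E_v^j) + p(E_v^{j+1})\big)\,\big(p'(U_v^j) - p(U_v^j)\big),$$

where $j$ ranges over all classes but the last. The first factors sum to at most 2. For the upper set in (∗), the first factor is at least $p(C) \ge 1/(2m)$. So unless $p(T_v) = p'(T_v) = 1$, the advantage is at least $\Gamma/(2m) - 2\varepsilon\Gamma > 0$. ∎

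## 4 Combinations of properties that cannot be achieved

Theorem 1 raises the question of whether a DL-efficient rule can reward participation in the stronger SD sense. We will show that it cannot. Like the negative results of [10], our argument reaches one profile from two smaller ones and finds that their demands conflict.

**Lemma 2** *Let $f$ be a rule, let $V$ be a profile that contains a vote $z$, and let $v$ and $w$ be votes with upper sets $X$ and $Y$, respectively. Suppose that:*

1. *$f(V+w)$ gives probability 1 to $X$, and $f(V+v)$ gives probability 1 to $Y$;*
2. *$X \cap Y \cap T_z = \emptyset$;*
3. *on $V+v+w$ with $z$ removed, $f$ gives probability 1 to the first two classes of $z$.*

*Then $f$ violates very strong SD-participation.*

**Proof**: Suppose that it does not, and let $p' = f(V+v+w)$. Participation for $v$ gives $p'(X) = 1$, and participation for $w$ gives $p'(Y) = 1$. Hence $p'(T_z) = 0$.

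Let $p$ be the outcome when $z$ is removed. Participation for $z$ gives $p(T_z) = 0$, so $p$ lies entirely in the second class of $z$. But then $p'$ is not better than $p$ for $z$, although $p(T_z) < 1$. ∎

**Theorem 3** *For $m \ge 4$, no anonymous and neutral rule is DL-efficient and satisfies very strong SD-participation, even on profiles with at most six votes.*

**Proof**: We will apply Lemma 2. Let $a,b,c,d$ be four of the alternatives. Any further alternatives form the last class of every vote, so that an efficient rule never selects them.

Let $V$ consist of the following four votes:[^4]

- $\{a,c\} \succ \{b,d\}$,
- $\{a,d\} \succ \{b,c\}$,
- $\{b,c\} \succ \{a,d\}$,
- $\{b,d\} \succ \{a,c\}$.

Let $z$ be the last of these. Let $v$ be $a \succ \{c,d\} \succ b$, and let $w$ be $c \succ \{a,b\} \succ d$.

Exchanging $c$ and $d$ leaves the profile $V+v$ unchanged, so $c$ and $d$ have the same probability in $f(V+v)$. Suppose that this probability is positive. Then we can move a small amount of probability from $c$ to $a$, and the same amount from $d$ to $b$. No voter in $V$ sees any change in the probabilities of her classes, and $v$ gets more of her top class. This contradicts DL-efficiency. Hence $f(V+v)$ gives probability 1 to $\{a,b\}$.

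In the same way, by exchanging $a$ and $b$, we find that $f(V+w)$ gives probability 1 to $\{c,d\}$.

The first condition of the lemma therefore holds with $X = \{a,c,d\}$ and $Y = \{a,b,c\}$. The second holds because $X \cap Y = \{a,c\}$ and $T_z = \{b,d\}$. The third holds by efficiency. ∎

It is natural to wonder whether the rules of Section 3 do better than we have proved. In the following two respects, they do not.

**Proposition 2** *For $m = 4$, every rule that returns a maximum likelihood estimate of the mixture model violates ε-participation for all $\varepsilon < 1/2$. Also, if $s(v,a)$ is the number of classes of $v$ below $a$, then the admission rule violates 0-participation for every value of its parameter.*

**Proof**: For the first claim, let $V$ contain four votes with top classes $\{a,b\}$, $\{a,c\}$, $\{c,d\}$, and $\{d\}$. Let $v$ be $b \succ \{a,d\} \succ c$. By (1), the lottery $(1/2,0,0,1/2)$ on $(a,b,c,d)$ is an estimate for $V$, and $(1/6,1/3,1/6,1/3)$ is an estimate for $V+v$.

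By strict concavity of the logarithm, all estimates for a profile agree on its top classes. In both profiles, this determines the lottery. So $G = 1/3$ and $L = 1/6$.

For the second claim, let $V$ consist of votes with two classes each. The top classes $\{a,b\}$, $\{b,c\}$, and $\{d\}$ occur once each, and $\{a,d\}$ and $\{c,d\}$ occur four times each. The winner is $d$, and the gaps of $a,b,c$ are $4,7,4$. So $b$ is admitted at time $7/2$, and $c$ is never admitted.

Now add the vote $a \succ \{b,d\} \succ c$. The gaps become $3,7,5$. Then $a$ is admitted at time $3/2$, and $c$ is admitted at time 5. The new voter's worst alternative thus goes from probability 0 to positive probability. ∎

## 5 Conclusions and future research

We asked which notions of efficiency can be combined with a strict incentive to vote, when votes may contain ties and the rule must be anonymous and neutral. A rule that estimates a correct lottery answers Aziz's question. A rule that resembles the posterior over a correct winner comes arbitrarily close to answering the question of Brandl, Brandt, and Hofbauer. The table collects the results for DL and SD.

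| | **very strong DL-participation** | **very strong SD-participation** |
|---|---|---|
| **DL-efficient** | Yes (Theorem 1) | No, for $m \ge 4$ (Theorem 3) |
| **SD-efficient** | Yes (Theorem 1) | Up to any ε > 0 (Theorem 2); ε = 0 not settled |

*Existence of anonymous and neutral rules.*

Several questions remain. Can an anonymous and neutral SD-efficient rule attain ε = 0? By Corollary 1, an impossibility proof could not rely on any fixed finite set of utility functions. The admission rule uses extremely small probabilities; is this necessary, or can an SD-efficient rule satisfy ε-participation for small ε while guaranteeing the proportional shares of Theorem 1? Does Theorem 3 still hold without anonymity or without neutrality? Finally, can a single rule have the properties of both Theorem 1 and Corollary 2?

[^1]: Maximizing $\Lambda_V$ is the Nash product rule, applied to the top classes. For votes with two classes, its strict participation and its share guarantee are known [7, 2], and we repeat the short proofs for completeness. What Theorem 1 adds is that a lexicographic refinement extends them to all weak orders while attaining DL-efficiency.

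[^2]: The process is the progressive filling procedure used for max-min fair rate allocation [6], with gaps as capacities. The idea of serving each top class through its high-scoring members appears in [4].

[^3]: Mennle and Seuken [11] restrict utility functions in a similar spirit in order to relax strategyproofness.

[^4]: The same four top classes appear in the standard example showing that random serial dictatorship is not SD-efficient [3].
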